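\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Cb{\mathbb{C}^{1,2}}
\def\Tc{\mathcal{T}}
\def\Ic{\mathcal{I}}
\def\x{\mathrm{x}}
\def\vr{\mathrm{v}}
\def\dd{\mathfrak{d}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\Tr{\mathrm{Tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\oF{\overline F}
\def\uF{\underline F}

\title{Approximate viscosity solutions of path-dependent PDEs:\\ sharp rate and H\"older continuous generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
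\maketitle

\begin{abstract}
Bouchard, Loeper and Tan solve a fully nonlinear path-dependent PDE by freezing the path on a time grid and letting the mesh $h$ tend to zero. Their existence theorem requires a special decomposition of the generator. We remove this requirement. The limit exists, does not depend on the grids, and is the unique Crandall--Lions solution under the usual Crandall--Ishii--Lions condition. The same is true for uniformly parabolic Bellman and Isaacs equations whose diffusion coefficient is only H\"older continuous in the path, with exponent larger than $1/2$. This threshold is optimal: convergence may fail for every smaller exponent, and it still holds at $1/2$ for Bellman equations. For Lipschitz data we improve the rate $h^{1/4}$ to $\sqrt{h\log(1/h)}$, which is also optimal.
\end{abstract}

\section{Introduction}

We are interested in the path-dependent partial differential equation (PPDE)
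\begin{equation}\label{eq:PPDE}
-\partial_t\vr-F\big(t,\x,\vr,\nabla_\x\vr,\nabla^2_\x\vr\big)=0~~\mbox{on }[0,T)\times\Omega,\qquad \vr(T,\cdot)=g,
\end{equation}
where $\Omega$ is a space of continuous or c\`adl\`ag paths in $\R^d$, and the derivatives are those of Dupire \cite{Dupire,CF}. It is the dynamic programming equation of control problems and games with memory. Since smooth solutions are rare, several weak formulations have been proposed.

A first group of works uses test functions. In \cite{EKTZ,ETZ,RTZ}, tangency is defined through a nonlinear expectation. Pointwise tangency, in the manner of Crandall and Lions, is used in \cite{CR,CGRR,Zhou} for the heat equation and for Bellman equations. The most general result of this kind that we know is due to Tang and Zhou \cite{TZ}. They obtain well-posedness under a path-dependent form of the Crandall--Ishii--Lions condition, which for Bellman and Isaacs equations essentially asks for a Lipschitz diffusion coefficient.

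A second group uses approximations, see e.g.\ \cite{EZ}. Bouchard, Loeper and Tan \cite{BLT} freeze the path on a grid $\pi$, solve the resulting finite dimensional equations, and call the limit of their solutions $v^\pi$ an approximate viscosity solution. Their main result, \cite[Theorem 2.12]{BLT}, shows that this limit exists when
\begin{equation}\label{eq:split}
F=H(t,\x,y,z,\gamma)+r(t,\x)y+\mu(t,\x)\cdot z+\tfrac12\Tr[\sigma\sigma^\top(t,\x)\gamma],
\end{equation}
with $r,\mu,\sigma$ Lipschitz in $\x$, and $H$ uniformly continuous in $\x$, uniformly in $(y,z,\gamma)$. A controlled path-dependent volatility does not fit in \eqref{eq:split}; for Bellman equations with Lipschitz coefficients they give a separate probabilistic argument. Their rate is $|\pi|^{1/4}$, and they identify the limit with a classical solution when $d\le2$ or $F$ is concave in $\gamma$.

In this paper we dispense with \eqref{eq:split}. Our main result, Theorem \ref{thm:main}, covers two situations.

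The first is that of possibly degenerate equations under the structure condition of \cite{TZ}. We prove that $v^\pi$ converges, and that the limit is the Crandall--Lions solution. It therefore agrees with any classical solution, in every dimension and without concavity. For Lipschitz data the rate is $\sqrt{|\pi|\log(1/|\pi|)}$, and Proposition \ref{prop:rate} shows that no better rate holds.

The second is that of uniformly parabolic equations whose second order part is only $\beta$-H\"older in the path. We obtain convergence and a comparison principle for $\beta>1/2$ when $F$ is convex, concave or of Isaacs type, and for $\beta>2/3$ with no condition on the shape of $F$. To our knowledge, no comparison principle for nonlinear PPDEs was available in this range. The closest result is the theorem of Kulik and Scheutzow \cite{KS}, which corresponds to a linear $F$: uniqueness in law holds for non-degenerate delay SDEs when $\beta>1/2$.

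The exponent $1/2$ is the true threshold. For each $\beta<1/2$ we construct a linear equation in dimension one for which $v^\pi$ does not converge (Proposition \ref{prop:counter}), and we prove convergence at $\beta=1/2$ for Bellman equations (Proposition \ref{prop:critical}). As a by-product, uniqueness in law for bounded non-degenerate path-dependent SDEs holds at $\beta=1/2$ and can fail for every smaller exponent. The cases that we could not settle are listed in Remark \ref{rem:open}.

The proof compares a subsolution and a supersolution on one short time interval after another. On each interval the paths are confined to thin tubes, so that the finite dimensional theory applies. Several tools are borrowed. We use a polynomial variant of the gauge function of Zhou \cite{Zhou}, together with the variational principle of Borwein and Preiss \cite{BP}, as in \cite{Zhou,TZ}. Path-dependent jets appear in Peng \cite{Peng}. One of our penalizations comes from pathwise martingale inequalities \cite{BS}. In the uniformly parabolic case we use a matrix inequality of Ishii and Lions \cite{IL} and a convex change of unknown; the latter plays the role of the Girsanov transformation in the generalized coupling of \cite{KS}.

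Section \ref{sec:main} contains the main theorem and its proof. Section \ref{sec:opt} is devoted to the optimality of the rate and of the exponent $1/2$.

\section{Existence, uniqueness and rate of convergence}\label{sec:main}

\subsection{Preliminaries}

Set $\Theta:=[0,T]\times\Omega$, $\x_{t\wedge}:=(\x_{t\wedge s})_{s\le T}$, $\|\x\|_t:=\sup_{s\le t}|\x_s|$, $\|\x\|:=\|\x\|_T$ and $\la\x\ra_t:=1+\|\x\|_t$. A functional on $\Theta$ is non-anticipative if it depends only on $(t,\x_{t\wedge})$. A grid is a finite set $\pi\subset[0,T]$ containing $0$ and $T$, and $|\pi|$ is its mesh. We treat the two settings of \cite{BLT} together.

\paragraph{Case I.} $\Omega=C([0,T];\R^d)$, $\rho_t(\x,\x'):=\|\x-\x'\|_t$, and $\Pi\x$ is the linear interpolation of $\x$ on $\pi$.

\paragraph{Case II.} $\Omega=D([0,T];\R^d)$, $\Pi\x$ is the c\`adl\`ag step function that agrees with $\x$ on $\pi$, and
$$\rho_t(\x,\x'):=\inf_\lambda\big(\|\lambda-\mathrm{id}\|_t+\|\x-\x'\circ\lambda\|_t\big)+\int_{[0,t]}|\x_s-\x'_s|\,\mathfrak m(ds).$$
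Here $\lambda$ runs over the increasing homeomorphisms of $[0,t]$, and $\mathfrak m$ is a finite measure with finitely many atoms.

\medskip
A sequence of grids $(\pi^n)$ is \emph{admissible} if it is increasing, $|\pi^n|\to0$ and, in Case II, the atoms of $\mathfrak m$ belong to $\bigcup_n\pi^n$. Then $\rho_t(\Pi^n\x,\x)\to0$ for $t\in\bigcup_n\pi^n$. Besides this, we only use that $\rho_t$ is a pseudometric and that, for some $c_0\ge1$ and all $t\le s$,
\begin{equation}\label{eq:rho}
|\x_t-\x'_t|\le\rho_t(\x,\x')\le c_0\|\x-\x'\|_t,\qquad \rho_s(\x,\x')\le\rho_t(\x,\x')+c_0\sup_{[t,s]}|\x-\x'|.
\end{equation}

A \emph{modulus} is a concave non-decreasing function $\varpi\not\equiv0$ on $\R_+$ with $\varpi(0)=\varpi(0+)=0$. It satisfies $\varpi(r)\le\varpi(\eps)(1+r/\eps)$ for all $\eps>0$. We set
$$\ell(h):=\sqrt{h\log(e+1/h)},\qquad \ell(0):=0.$$
Matrices carry the operator norm, and $X[e]:=Xe\cdot e$. For $\alpha>0$, $\Ic_\alpha$ is the set of pairs $(X,Y)$ of symmetric matrices such that $|X|,|Y|\le3\alpha$ and $X[e]-Y[e']\le3\alpha|e-e'|^2$ for all $e,e'\in\R^d$. This is the usual matrix inequality of \cite{CIL}.

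The following is assumed throughout this section.

\begin{Assumption}\label{ass:F}
$\mathrm{(i)}$ $F$ is non-anticipative and non-decreasing in $\gamma$. For each $a$, the map $t\mapsto F(t,\x_{a\wedge},y,z,\gamma)$ is continuous on $[a,T]$.

\noindent$\mathrm{(ii)}$ For some $L>0$, we have $|g(\x)|\le L\la\x\ra_T$, $|F(t,\x,0,0,0)|\le L\la\x\ra_t$ and
$$|F(t,\x,y,z,\gamma)-F(t,\x,y',z',\gamma')|\le L\big(|y-y'|+\la\x\ra_t|z-z'|+\la\x\ra_t^2|\gamma-\gamma'|\big).$$
$\mathrm{(iii)}$ On bounded sets, $g$ is uniformly continuous for $\rho_T$, and $F$ is uniformly continuous in $\x$ for $\rho_t$, uniformly in $t$ and in bounded $(y,z,\gamma)$.
\end{Assumption}

\subsection{Approximate solutions and viscosity solutions}

Let $\pi=\{0=t_0<\dots<t_n=T\}$, and let $t_\pi$ be the last point of $\pi$ in $[0,t]$. Define
$$P^\pi(t,\x):=\Pi[\x_{t_\pi\wedge}],\qquad F^\pi(t,\x,\cdot):=F(t,P^\pi(t,\x),\cdot),\qquad g^\pi:=g\circ\Pi.$$
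For $t\in[t_i,t_{i+1})$, $F^\pi$ depends on the path only through $\mathbf x=(\x_{t_0},\dots,\x_{t_i})$. Let $(t,\xi)\mapsto V_i(t,\mathbf x;\xi)$ be the viscosity solution with linear growth of
$$-\partial_tV_i-F^\pi(t,\x,V_i,DV_i,D^2V_i)=0~\mbox{ on }[t_i,t_{i+1})\times\R^d,\qquad V_i(t_{i+1},\mathbf x;\xi)=V_{i+1}(t_{i+1},(\mathbf x,\xi);\xi),$$
the last terminal datum being $g^\pi$. These generators are Lipschitz and do not depend on $\xi$. By the standard theory \cite{CIL}, each $V_i$ exists, is unique, and is continuous with linear growth in all its variables. We set $v^\pi(t,\x):=V_i(t,\mathbf x;\x_t)$ on $[t_i,t_{i+1})$ and $v^\pi(T,\cdot):=g^\pi$.

\begin{Definition}[\cite{BLT}]
The pointwise limit of $(v^{\pi^n})$, when it exists, is the approximate viscosity solution of \eqref{eq:PPDE} along the admissible sequence $(\pi^n)$.
\end{Definition}

It will be convenient to allow $\pi=[0,T]$ in the notation $(F^\pi,g^\pi)$. In that case $\Pi=\mathrm{id}$, $|\pi|=0$ and $(F^\pi,g^\pi)=(F,g)$.

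We identify $p=(t,\x)$ with $(t,\x_{t\wedge})$. We call $p'=(s,\x')$ an \emph{extension} of $p$, and write $p'\succeq p$, if $s\ge t$, $\x'=\x$ on $[0,t]$, and $\x'$ is continuous on $[t,s]$. We then set $\dd_p(p'):=\sup_{[t,s]}|\x'-\x_t|$. The superjet $J^+u(p)$ is the set of $(q,z,\gamma)$ such that, for some $C$ and all $p'\succeq p$ with $s-t+\dd_p(p')$ small,
$$u(p')\le u(p)+q(s-t)+z\cdot(\x'_s-\x_t)+\tfrac12\gamma[\x'_s-\x_t]+C\big((s-t)^{3/2}+\dd_p(p')^3\big).$$
We set $J^-u:=-J^+(-u)$.

We write $\vp\in\Cb$ if there are $\partial_t\vp$, $\nabla\vp$, $\nabla^2\vp$ such that the functional It\^o formula holds along continuous semimartingales, the four functionals being continuous for the distance $|s-s'|+\|\x_{s\wedge}-\x'_{s'\wedge}\|$. This class contains the smooth functionals of \cite{Dupire,CF} and the test functions of \cite{Zhou,TZ}.

\begin{Definition}\label{def:visc}
Let $u$ be non-anticipative with polynomial growth, defined on $\Theta$ or on the extensions of a given point. Assume that $u(T,\cdot)\le g^\pi$, and that along every extension $u$ is upper semicontinuous from the left in time.

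\noindent$\mathrm{(i)}$ $u$ is a subsolution for $(F^\pi,g^\pi)$ if $q+F^\pi(p,u(p),z,\gamma)\ge0$ for all $p=(t,\x)$ with $t<T$ and all $(q,z,\gamma)\in J^+u(p)$.

\noindent$\mathrm{(ii)}$ $u$ is a Crandall--Lions subsolution if this inequality holds for $(q,z,\gamma)=(\partial_t\vp,\nabla\vp,\nabla^2\vp)(p)$, whenever $\vp\in\Cb$, $\vp(p)=u(p)$ and $\vp\ge u$ on the extensions close to $p$.

Supersolutions and solutions are defined as usual.
\end{Definition}

By Lemma \ref{lem:consist} below, (ii) implies (i). We prove comparison for the weaker notion and existence for the stronger one.

\subsection{The main result}

\begin{Assumption}\label{ass:S}
We consider the following conditions.

\smallskip\noindent$\mathrm{(S)}$ For each $K>0$ there is a modulus $\omega_K$ such that, for $\|\x\|,\|\x'\|,|y|\le K$, $(X,Y)\in\Ic_\alpha$ and $r=\rho_t(\x,\x')$,
$$F\big(t,\x,y,\alpha(\x_t-\x'_t),X\big)-F\big(t,\x',y,\alpha(\x_t-\x'_t),Y\big)\le\omega_K(\alpha r^2+r).$$

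\noindent$\mathrm{(L)}$ There is a modulus $\varpi$ such that $|g(\x)-g(\x')|\le\varpi(\rho_T(\x,\x'))$ and, for $(X,Y)\in\Ic_\alpha$, $r\ge\rho_t(\x,\x')$ and $|z|\le\alpha r$,
$$F(t,\x,y,z,X)-F(t,\x',y,z,Y)\le L\alpha r^2+(1+|y|)\varpi(r).$$

\noindent$\mathrm{(E)}$ For each $K>0$ there are $\lambda_K,C_K>0$ and moduli $\omega_K,\kappa_K$ such that, for $\|\x\|,\|\x'\|,|y|\le K$, $r=\rho_t(\x,\x')$ and all matrices $N\ge0$,
\begin{align}
F(t,\x,y,z,\gamma+N)&\ge F(t,\x,y,z,\gamma)+\lambda_K\Tr N,\label{eq:E1}\\
|F(t,\x,y,z,\gamma)-F(t,\x',y,z,\gamma)|&\le\omega_K(r)(1+|z|)+\kappa_K(r)|\gamma|.\label{eq:E2}
\end{align}
Moreover, one of the following holds for all $K$.
\begin{itemize}
\item[\rm(a)] $\kappa_K(r)=o(r^{1/2})$ as $r\to0$ and, for a fixed choice of sign and all $\vartheta\in[1,2]$,
\begin{equation}\label{eq:E3}
\pm\big(F(t,\x,y,z,\vartheta\gamma)-\vartheta F(t,\x,y,z,\gamma)\big)\ge-C_K(\vartheta-1)(1+|z|).
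\end{equation}
\item[\rm(b)] $\kappa_K(r)=o(r^{2/3})$ and $\omega_K(r)=o(r^{1/3})$ as $r\to0$.
\end{itemize}
\end{Assumption}

Condition (S) is the structure condition of \cite{TZ}, and (L) is a quantitative condition that implies it.

\begin{Theorem}\label{thm:main}
Let Assumption \ref{ass:F} hold, together with $\mathrm{(S)}$ or $\mathrm{(E)}$. Then there are a functional $\vr$ and a modulus $\varpi_*$, which under $\mathrm{(L)}$ is a constant multiple of $\varpi$, with the following properties.

\smallskip\noindent$\mathrm{(i)}$ $\vr$ is the approximate viscosity solution of \eqref{eq:PPDE} along every admissible sequence.

\smallskip\noindent$\mathrm{(ii)}$ For each $K>0$ there is $C_K$ such that, for $t\le t'$ and $\|\x\|,\|\x'\|\le K$,
$$|\vr(t,\x)-\vr(t,\x')|\le C_K\varpi_*\big(\rho_t(\x,\x')\big),\qquad|\vr(t',\x_{t\wedge})-\vr(t,\x)|\le C_K\varpi_*\big(\sqrt{t'-t}\big).$$

\noindent$\mathrm{(iii)}$ For every grid $\pi$, $t\le t'\in\pi$ and $\|\x\|\le K$,
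$$|v^\pi(t,\x)-\vr(t,\x)|\le C_K\varpi_*\Big(\rho_{t'}\big(\Pi[\x_{t\wedge}],\x_{t\wedge}\big)+\sqrt{t'-t}+\ell(|\pi|)\Big).$$

\noindent$\mathrm{(iv)}$ Every subsolution for $(F,g)$ is below $\vr$, every supersolution is above $\vr$, and $\vr$ is a Crandall--Lions solution. In particular, any classical solution with polynomial growth is equal to $\vr$.
\end{Theorem}

\begin{Remark}{\rm
$\mathrm{(i)}$ If $(X,Y)\in\Ic_\alpha$, then $X\le Y$ and $\Tr[\sigma\sigma^\top X-\sigma'\sigma'^\top Y]\le3\alpha\Tr[(\sigma-\sigma')(\sigma-\sigma')^\top]$. Hence the assumptions of \cite[Theorem 2.12]{BLT} imply Assumption \ref{ass:F} and (L), with $\varpi$ comparable to the modulus $\varpi'_\circ$ used there. Theorem \ref{thm:main} thus contains that result. Taking for $t'$ the first grid point in $[t,T]$, it replaces $|\pi|^{1/4}$ by $\ell(|\pi|)$ in \cite[Remark 2.13]{BLT}.

$\mathrm{(ii)}$ Consider an Isaacs generator satisfying Assumption \ref{ass:F},
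$$F=\sup_a\inf_b\Big\{\tfrac12\Tr[\sigma\sigma^\top(t,\x,a,b)\gamma]+\mu(t,\x,a,b)\cdot z+f(t,\x,y,a,b)\Big\},$$
with coefficients bounded on bounded sets, uniformly in the controls. It satisfies (L) if $\sigma,\mu$ are Lipschitz in $\x$ and $f,g$ admit a modulus in $\x$. It satisfies (E)(a) if $\sigma\sigma^\top$ is uniformly elliptic, $\sigma$ is $\beta$-H\"older in $\x$ for some $\beta>1/2$, and $\mu,f$ are uniformly continuous in $\x$. Inequality \eqref{eq:E3} also holds for every $F$ that is convex or concave in $\gamma$.

$\mathrm{(iii)}$ The test functions of \cite{Zhou,TZ} are among those of Definition \ref{def:visc}(ii). So, in Case I, $\vr$ is a viscosity solution in their sense as well.}
\end{Remark}

We make two reductions. Replacing $u$ by $e^{Lt}u$ preserves all the assumptions, up to the constants, so we assume from now on that \emph{$F$ is non-increasing in $y$}. Replacing $(F,g,u)$ by $(-F(t,\x,-y,-z,-\gamma),-g,-u)$ preserves them too, exchanges sub- and supersolutions, and reverses the sign in \eqref{eq:E3}. We therefore state the lemmas for subsolutions only.

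\subsection{Barriers and a maximum principle}

For $m\ge0$, $\xi\in\R^d$ and $\eps>0$, let
$$\Gamma(m,\xi):=(m^2-|\xi|^2)_+^3+|\xi|^6,\qquad G_\eps:=(\eps^6+\Gamma)^{1/3}.$$
The function $\Gamma(m,\cdot)$ is $C^2$ with a locally Lipschitz Hessian. With derivatives taken in $\xi$, we have
\begin{equation}\label{eq:G}
\begin{gathered}
\Gamma(m\vee|\xi|,\xi)=\Gamma(m,\xi),\qquad\tfrac14(m\vee|\xi|)^6\le\Gamma\le(m\vee|\xi|)^6,\\
G_\eps\asymp(\eps+m+|\xi|)^2,\qquad|DG_\eps|\le C\sqrt{G_\eps},\qquad|D^2G_\eps|\le C.
\end{gathered}
\end{equation}
For $p'=(s,\x')\succeq p=(t,\x)$, set $\Upsilon_p(p'):=\Gamma(\dd_p(p'),\x'_s-\x_t)$ and $\Upsilon(p'):=\Gamma(\|\x'\|_s,\x'_s)$.

Suppose that the running maximum in one of these functionals grows from $m$ to $m'>m$ along an extension of size $\dd$, and let $\xi$ be the final value of the second argument. Then $m'\le|\xi|+2\dd$, so that
\begin{equation}\label{eq:cubic}
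0\le\Gamma(m',\xi)-\Gamma(m,\xi)\le(4m'\dd)^3.
\end{equation}
We call \emph{regular} a smooth function of $s$, $\x'_s$, $\Upsilon_p$ and $\Upsilon$. Its derivatives are computed with the running maxima frozen. By \eqref{eq:cubic}, they form an element of $J^+\cap J^-$ at every point. Since $\partial_m\Gamma=0$ on $\{m=|\xi|\}$, regular functionals belong to $\Cb$.

For $k\ge1$, let $\Lambda_k:=\lambda_ke^{\lambda_k(T-s)}(1+\Upsilon)^{k/6}$. If $\lambda_k$ is large, then $L\la\x'\ra_s^k\le\Lambda_k\le C\la\x'\ra_s^k$ and
\begin{equation}\label{eq:Lyap}
\partial_t\Lambda_k+L\big(\Lambda_k+\la\x'\ra_s|\nabla\Lambda_k|+\la\x'\ra_s^2|\nabla^2\Lambda_k|\big)\le-L\la\x'\ra_s^k.
\end{equation}

The next barrier is responsible for the rate $\ell(h)$. Let $h\in(0,1]$, $a<b\le a+h$, $w\ge1$, $M>0$ and $\xi_0\in\R^d$. Set $\nu:=\ell(h)/h\ge1$, $\delta:=\sqrt d\,(6L+3)\ell(h)$ and
$$B(s,\xi):=Mw\sum_{j\le d}\sum_\pm\exp\Big(\pm\frac{\nu(\xi-\xi_0)_j}w-\frac{\nu\delta}{\sqrt d}+(6L+1)\nu^2(b-s)\Big).$$
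Then $|DB|\le\nu B/w$ and $|D^2B|\le\nu^2B/w^2$. Since $\nu\ell(h)=\nu^2h=\log(e+1/h)$, we get on $[a,b]$
\begin{equation}\label{eq:B}
\begin{gathered}
\partial_sB+2Lw|DB|+4Lw^2|D^2B|\le-\nu^2B,\\
B\ge Mw~\mbox{ if }|\xi-\xi_0|=\delta w,\qquad B(a,\xi_0)\le2dMwh^2.
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:consist}
$\mathrm{(i)}$ If $\vp\in\Cb$ and $(q,z,\gamma)\in J^+\vp(p)$, then $q\ge\partial_t\vp(p)$, $z=\nabla\vp(p)$ and $\gamma\ge\nabla^2\vp(p)$. Hence classical subsolutions with polynomial growth are subsolutions.

\noindent$\mathrm{(ii)}$ Crandall--Lions subsolutions are subsolutions.

\noindent$\mathrm{(iii)}$ For every grid $\pi$, $v^\pi$ is a solution for $(F^\pi,g^\pi)$.
\end{Lemma}

\begin{proof}
$\mathrm{(i)}$ Apply It\^o's formula along $\x_t+\mu(s-t)+\sigma W_{s-t}$, stopped near $\x_t$, where $W$ is a Brownian motion. Take expectations, divide by $s-t$ and let $s\downarrow t$. This gives $q-\partial_t\vp+\mu\cdot(z-\nabla\vp)+\frac12\Tr[\sigma\sigma^\top(\gamma-\nabla^2\vp)]\ge0$ for all $\mu$ and $\sigma$, and the claim follows.

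$\mathrm{(ii)}$ In the definition of $J^+$, bound $\dd_p^3$ by $2\Upsilon_p^{1/2}$. Since $\Gamma^{1/2}$ is homogeneous of degree three, $\Upsilon_p^{1/2}$ belongs to $\Cb$ and its derivatives vanish at $p$.

$\mathrm{(iii)}$ The functional $v^\pi$ is continuous along extensions. Let $(q,z,\gamma)\in J^+v^\pi(t,\x)$ with $t\in[t_i,t_{i+1})$. Using affine extensions, we obtain a $C^{1,2}$ function $\phi$, with derivatives $(q,z,\gamma)$ at $(t,\x_t)$, that touches $V_i$ from above at this point within $\{s\ge t\}$. We may assume that the contact is strict. Writing the equation at the maximum points of $V_i-\phi-\eps/(s-t)$ and letting $\eps\to0$ gives the required inequality. The case of $J^-$ is symmetric.
\end{proof}

Given $p_0=(a,\x)$, $b>a$ and $R>0$, the associated \emph{tube} $\Tc$ is the set of $p'=(s,\x')\succeq p_0$ with $s\le b$ and $\dd_{p_0}(p')\le R$. Such a point is \emph{interior} if $s<b$ and $|\x'_s-\x_a|<R$. All small extensions of an interior point belong to $\Tc$.

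\begin{Lemma}\label{lem:BP}
Let $f:\Tc\to\R$ be bounded above, and upper semicontinuous from the left along extensions. For all $p_1\in\Tc$ and $\eps>0$ there is $\bar p\in\Tc$ with $f(\bar p)\ge f(p_1)$ and the following property: if $\bar p$ is interior, then $(0,z,\gamma)\in J^+f(\bar p)$ for some $z,\gamma$ with $|z|+|\gamma|\le\eps$.
\end{Lemma}

\begin{proof}
Fix $c>0$ and let $f_0:=f$. Given $p_k$, define $f_k:=f_{k-1}-c2^{-k}\Upsilon_{p_k}$ on the extensions of $p_k$ in $\Tc$. Choose $p_{k+1}\succeq p_k$ in $\Tc$ with $f_k(p_{k+1})\ge f_k(p_k)\vee(\sup f_k-4^{-k})$. The sequence $a_k:=f_k(p_k)=f_{k-1}(p_k)$ increases to a finite limit $a_\infty$. For $j\ge k+2$,
$$a_{k+1}\le a_j\le f_{k+1}(p_j)\le a_{k+1}+4^{-k}-c2^{-k-1}\Upsilon_{p_{k+1}}(p_j).$$
Thus $\Upsilon_{p_{k+1}}(p_j)\le2^{1-k}/c$. By \eqref{eq:G}, the points $p_k$ converge, along one continuous path, to a common extension $\bar p\in\Tc$.

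By semicontinuity, $f_k(\bar p)\ge a_\infty$ for every $k$. On the extensions of $\bar p$, we have $f_k\le a_{k+1}+4^{-k}$. Hence $f(\bar p)\ge f(p_1)$, and $\bar p$ maximizes $f-c\sum_k2^{-k}\Upsilon_{p_k}$ among its extensions in $\Tc$. By \eqref{eq:cubic}, the $\Upsilon_{p_k}$ have second order expansions at $\bar p$ whose coefficients and cubic remainders are bounded in terms of $R$ only. It remains to take $c$ small.
\end{proof}

\begin{Lemma}\label{lem:max}
Let $u$ be a subsolution for $(F^\pi,g^\pi)$. Let $\vp$ be regular with polynomial growth, and such that $\partial_t\vp+F^\pi(\cdot,\vp,\nabla\vp,\nabla^2\vp)\le0$ on the set considered.

\noindent$\mathrm{(i)}$ If $u\le\vp$ at the non-interior points of a tube, then $u\le\vp$ on the tube.

\noindent$\mathrm{(ii)}$ If $u\le\vp$ at all extensions $(b,\x')$ of $p_0$, then $u(p_0)\le\vp(p_0)$. In particular, $u\le\Lambda_1$.
\end{Lemma}

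\begin{proof}
$\mathrm{(i)}$ Suppose that $f:=u-\vp-c(b-s)$ is positive somewhere, for some $c>0$. The point $\bar p$ of Lemma \ref{lem:BP} is then interior, and $u(\bar p)>\vp(\bar p)$. The subsolution inequality at $\bar p$ gives $0\le-c+C\eps$, which is false for small $\eps$.

$\mathrm{(ii)}$ Apply (i) to $\vp+c\Lambda_k$ on a tube of large radius, with $k$ larger than the growth exponents of $u$ and $\vp$, and let $c\to0$. The choice $\vp=\Lambda_1$ is allowed by \eqref{eq:Lyap}.
\end{proof}

We now reduce the problem to a finite dimensional one. Let $O$ be the open ball of centre $\x_a$ and radius $R$. For $(s,\xi)\in[a,b]\times\overline O$, set
$$\bar u(s,\xi):=\sup\{u(s,\x'):(s,\x')\in\Tc,\ \x'_s=\xi\},\qquad\oF(s,\cdot):=\lim_{c\downarrow0}\ \sup_{(s',\x')\in\Tc,\,|s'-s|\le c}F^\pi(s',\x',\cdot),$$
and let $U$ be the upper semicontinuous envelope of $\bar u$. It is a bounded function.

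\begin{Lemma}\label{lem:red}
Let $u$ be a subsolution for $(F^\pi,g^\pi)$. Then $U$ is a viscosity subsolution of $-\partial_sU-\oF(s,U,DU,D^2U)=0$ on $[a,b)\times O$, the time $s=a$ included. Moreover, on $O$, $U(b,\cdot)$ is the upper semicontinuous envelope of $\bar u(b,\cdot)$.
\end{Lemma}

\begin{proof}
Let $\phi$ be smooth, and let $U-\phi$ have a strict maximum over $[a,b]\times\overline O$ at $(s_0,\xi_0)\in[a,b)\times O$. Apply Lemma \ref{lem:BP} to $f(s,\x'):=u(s,\x')-\phi(s,\x'_s)$, starting from a maximizing sequence and with $\eps\to0$. The resulting points $\bar p_k$ form a maximizing sequence. Their times and current values therefore tend to $(s_0,\xi_0)$, they are eventually interior, and $u(\bar p_k)\to U(s_0,\xi_0)$. Passing to the limit in the subsolution inequality at $\bar p_k$ proves the first claim.

Next, let $\phi$ be smooth on $\R^d$, with $\phi\ge\bar u(b,\cdot)$ on $\overline O$ and $\phi\ge\sup_\Tc u$ on $\partial O$. Lemma \ref{lem:max}(i) applies to $\phi(\x'_s)+C(b-s)$ for $C$ large, so $U(b,\cdot)\le\phi$. Taking the infimum over $\phi$ proves the second claim.
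\end{proof}

\subsection{The key estimate}

\begin{Proposition}\label{prop:key}
Under the assumptions of Theorem \ref{thm:main}, there is a modulus $\varpi_*$, which under $\mathrm{(L)}$ is a constant multiple of $\varpi$, with the following property. Let each of $\pi,\pi'$ be a grid or $[0,T]$. Let $t\in\pi\cap\pi'$, and let $\x^1=\Pi\x^1$ and $\x^2=\Pi'\x^2$ on $[0,t]$. Let $u$ be a subsolution for $(F^\pi,g^\pi)$ on the extensions of $(t,\x^1)$, and $v$ a supersolution for $(F^{\pi'},g^{\pi'})$ on the extensions of $(t,\x^2)$. Then
$$u(t,\x^1)-v(t,\x^2)\le\varpi_*\big(\rho_t(\x^1,\x^2)+\ell(|\pi|\vee|\pi'|)\big)\,\big(\la\x^1\ra_t+\la\x^2\ra_t\big)^2.$$
\end{Proposition}

\begin{proof}
Fix any $h>0$ with $h\ge|\pi|\vee|\pi'|$, and set $\eps:=\rho_t(\x^1,\x^2)+\ell(h)$. By Lemma \ref{lem:max}, $u\le\Lambda_1$ and $v\ge-\Lambda_1$. So only small values of $\eps$ matter, and we assume that $\eps,h,\delta\le1$, with $\delta$ as in \eqref{eq:B}. It suffices to prove
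\begin{equation}\label{eq:goal}
u(t,\x^1)-v(t,\x^2)\le C\eta\,\big(\la\x^1\ra_t+\la\x^2\ra_t\big)^2
\end{equation}
with $\eta=C\varpi(\eps)$ under (L), and, under (S) or (E), for each fixed $\eta\in(0,1]$ and all $\eps$ below a threshold depending on $\eta$. By symmetry, we take the sign $+$ in \eqref{eq:E3}.

\smallskip\noindent$\mathrm{(i)}$ \emph{An induction.} Let $s_i:=(t+ih)\wedge T$ for $0\le i\le N:=\lceil(T-t)/h\rceil$. For extensions $(s_i,\x)$ of $(t,\x^1)$ and $(s_i,\x')$ of $(t,\x^2)$, set
$$m_i:=\max_{j\le i}|\x_{s_j}-\x'_{s_j}|,\quad n_i:=\|\x\|_t\vee\max_{j\le i}|\x_{s_j}|,\quad n'_i:=\|\x'\|_t\vee\max_{j\le i}|\x'_{s_j}|,\quad w_i:=1+n_i+n'_i.$$
The pair is \emph{good} if, for each $j<i$, both paths stay on $[s_j,s_{j+1}]$ within $\delta w_j$ of their values at $s_j$. In that case $\la\x\ra_{s_i},\la\x'\ra_{s_i}\le2w_i$.

We use three auxiliary functions. The first is
$$\psi(y):=y+\theta\big(y+\sqrt{1+y^2}\big),$$
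where $\theta\in[0,\frac12]$. We take $\theta=0$ under (L) and (S). Note that $0\le\psi(y)-y\le\theta(1+2y_+)$, $1\le\psi'\le1+2\theta$ and $\psi''=\theta(1+y^2)^{-3/2}$. Fix $M$, independent of $\theta$, such that $\psi(u)-v\le Mw$ whenever $w\ge1$ and both paths have $\la\cdot\ra\le2w$.

The second is $\Lambda(s,n,\xi):=\lambda_0e^{\lambda_0(T-s)}G_1(n,\xi)$. Write $\Lambda=\Lambda(s,n,\xi)$, $\Lambda'=\Lambda(s,n',\xi')$ and $w=1+n+n'$. By \eqref{eq:G}, we can fix $\lambda_0$ so that, for $|\xi|,|\xi'|\le2w$, we have $\Lambda+\Lambda'\ge w^2$ and
\begin{equation}\label{eq:Lam}
\partial_s(\Lambda+\Lambda')+2Lw(|D\Lambda|+|D\Lambda'|)+4Lw^2(|D^2\Lambda|+|D^2\Lambda'|)\le-w^2.
\end{equation}

The third is a function $\Phi(s,m,\zeta)\in[0,\infty]$, to be chosen in Steps (iii)--(v). It will be continuous in $(s,\zeta)$, of class $C^{1,2}$ where it is finite, and such that
\begin{equation}\label{eq:Phi}
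\Phi(s,m\vee|\zeta|,\zeta)\le\Phi(s,m,\zeta).
\end{equation}

Set $\eta_i:=\eta(2-ih/(T+1))\in[\eta,2\eta]$. We show by backward induction that every good pair satisfies
\begin{equation}\tag{$H_i$}
\psi(u(s_i,\x))-v(s_i,\x')\le\Phi(s_i,m_i,\x_{s_i}-\x'_{s_i})+\eta_i\big(\Lambda(s_i,n_i,\x_{s_i})+\Lambda(s_i,n'_i,\x'_{s_i})\big).
\end{equation}
Then \eqref{eq:goal} follows from $(H_0)$, provided that the term $\Phi$ in $(H_0)$ is at most $C\eta$.

Inequality $(H_i)$ is trivial if $w_i\ge M/\eta$. We therefore assume that $w_i<M/\eta$; all paths and values met below are then bounded by $K:=C/\eta$. If $\theta\le\eta/C$, then $(H_N)$ follows from
\begin{equation}\label{eq:term}
g^\pi(\x)-g^{\pi'}(\x')\le\Phi(T,m_N,\x_T-\x'_T)+\tfrac12\eta w_N^2.
\end{equation}

\smallskip\noindent$\mathrm{(ii)}$ \emph{The inductive step.} Fix a good pair $(\x,\x')$ stopped at $a:=s_i$. Set $b:=s_{i+1}$ and drop the index from $m_i,n_i,n'_i,w_i$. Let $\Tc,\Tc'$ be the tubes of radius $\delta w$ issued from $(a,\x)$ and $(a,\x')$, up to time $b$. A path of either tube oscillates by at most $4\delta w$ on any interval of length $h$ after time $t$. By \eqref{eq:rho}, for $(s,\tilde\x)\in\Tc$ and $(s,\tilde\x')\in\Tc'$,
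\begin{equation}\label{eq:dist}
\rho_s\big(P^\pi(s,\tilde\x),\x\big)+\rho_s\big(P^{\pi'}(s,\tilde\x'),\x'\big)\le C\eps w,\qquad\rho_s(\x,\x')\le C(m+\eps w).
\end{equation}
In the same way, $\rho_T(\Pi\x,\Pi'\x')\le C(m_N+\eps w_N)$ in \eqref{eq:term}.

Let $(U,\oF)$ be given by Lemma \ref{lem:red} for $(u,\Tc,\pi)$. Let $(V,\uF)$ be the symmetric objects for $(v,\Tc',\pi')$, defined with infima. Let $B,B'$ be the barriers \eqref{eq:B} centred at $\x_a$ and $\x'_a$. Set $\chi:=\eta_{i+1}\Lambda+B$ and $\chi':=\eta_{i+1}\Lambda'+B'$. We claim that
\begin{equation}\label{eq:claim}
\psi(U(s,\xi))-V(s,\xi')\le\Phi(s,m,\xi-\xi')+\chi(s,\xi)+\chi'(s,\xi')
\end{equation}
for $s\in[a,b]$ and $\xi,\xi'$ in the two closed balls. At $(a,\x_a,\x'_a)$ this gives $(H_i)$, because $B+B'\le4dMwh^2\le(\eta_i-\eta_{i+1})w^2$ as soon as $\eta\ge4dM(T+1)h$. This last condition holds in all three cases.

If $\xi$ or $\xi'$ lies on the boundary of its ball, \eqref{eq:claim} follows from \eqref{eq:B}. For $s=b$, it follows from $(H_{i+1})$, \eqref{eq:G}, \eqref{eq:Phi} and the last assertion of Lemma \ref{lem:red}. Suppose that \eqref{eq:claim} fails. The difference of its two sides then has a positive maximum at some $(s,\xi,\xi')$, with $s<b$, $\xi,\xi'$ in the open balls, and $\Phi<\infty$. At this point $y:=\psi(U)>V$, $|y|+|U|\le Cw$ and $B\le Mw$.

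Extend $U$ and $-V$ to $s<a$ by a very negative constant, and apply the parabolic Crandall--Ishii lemma \cite[Theorem 8.3]{CIL}. Let $z:=D\Phi$, and let $\alpha>0$ be any number with $\alpha\ge|D^2\Phi|$ at this point. The lemma gives $(X,Y)\in\Ic_\alpha$ and $q,q'$ with $q-q'=\partial_s\Phi$, such that $(q,z,X)$ is a limiting superjet of $\psi(U)-\chi$ and $(q',z,Y)$ is a limiting subjet of $V+\chi'$. We now show that
\begin{equation}\label{eq:star}
\eta w^2\le\partial_s\Phi+\oF(s,y,z,X)-\uF(s,y,z,Y)+C_K\theta(1+\iota|X|)-c_K\theta|z|^2,
\end{equation}
where $\iota=1$ under (E)(b), $\iota=0$ otherwise, and $c_K,C_K>0$ do not depend on $\theta$, $\eps$ or $\Phi$.

For $\theta=0$, subtract the two viscosity inequalities. Then use the monotonicity in $y$, the Lipschitz bound in $(z,\gamma)$, \eqref{eq:B} and \eqref{eq:Lam}. This gives \eqref{eq:star}, with a spare term $-\nu^2B$ on the right.

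For $\theta>0$, let $(\hat q,\hat z,\hat\gamma)$ be a limiting superjet of $\psi(U)$ at $(s,\xi)$, and let $\vartheta:=\psi'(U)$. Then $\vartheta^{-1}(\hat q,\hat z,\hat\gamma-\vartheta^{-2}\psi''(U)\hat z\otimes\hat z)$ is a limiting superjet of $U$. The function $\oF$ inherits \eqref{eq:E1} and, in case (a), \eqref{eq:E3}. By \eqref{eq:E1},
$$0\le\hat q+\vartheta\oF(s,U,\hat z/\vartheta,\hat\gamma/\vartheta)-\tfrac14\lambda_K\psi''(U)|\hat z|^2.$$
By the Lipschitz bound, and by \eqref{eq:E3} in case (a), the middle term is at most $\oF(s,y,\hat z,\hat\gamma)+C_K\theta(1+|\hat z|+\iota|\hat\gamma|)$. Young's inequality then yields
$$0\le\hat q+\oF(s,y,\hat z,\hat\gamma)+C_K\theta(1+\iota|\hat\gamma|)-2c_K\theta|\hat z|^2.$$
We use this with $\hat z=z+D\chi$ and $\hat\gamma=X+D^2\chi$. We have $2|\hat z|^2\ge|z|^2-2|D\chi|^2$ and, since $B\le Mw$, $|D\chi|^2+|D^2\chi|\le C_K(1+\nu^2B)$. For $\theta$ below a threshold depending on $K$ only, the terms in $\theta\nu^2B$ are absorbed by the spare term. This proves \eqref{eq:star}.

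It remains to choose $\Phi$ so that \eqref{eq:term} holds, \eqref{eq:star} is impossible, and $\Phi\le C\eta$ in $(H_0)$. For the last point, note that $m_0\le\eps$.

\smallskip\noindent$\mathrm{(iii)}$ \emph{Under $\mathrm{(L)}$.} Take $\Phi:=A\varpi(\eps)\eps^{-2}e^{\lambda(T-s)}G_\eps(m,\zeta)$ with $A\ge1$. By \eqref{eq:G}, we may take $\alpha:=CA\varpi(\eps)\eps^{-2}e^{\lambda(T-s)}$. Let $r:=C(\sqrt{G_\eps}+\eps w)$, with $C$ so large that $r$ bounds the sum of the distances in \eqref{eq:dist} and $|z|\le\alpha r$. By concavity and Young's inequality,
\begin{equation}\label{eq:young}
w\varpi(r)\le C\varpi(\eps)\big(w^2+\eps^{-2}G_\eps\big).
\end{equation}
The same bound at time $T$ gives \eqref{eq:term}, once $A$ and $\eta/\varpi(\eps)$ are large enough.

Define a symmetric matrix $Z$ by $Z[e]:=\min_{e'}\big(Y[e']+6\alpha|e-e'|^2\big)$. Then $X\le Z\le Y$, and both $(X,Z)$ and $(Z,Y)$ belong to $\Ic_{2\alpha}$. We apply (L) to each of these pairs, with $\x$ as the intermediate path. Since $F(\cdot,\x,y,z,Z)$ is continuous on $[a,b]$, this bounds both $\oF(s,y,z,X)-F(s,\x,y,z,Z)$ and $F(s,\x,y,z,Z)-\uF(s,y,z,Y)$. With \eqref{eq:young}, we obtain
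$$\oF(s,y,z,X)-\uF(s,y,z,Y)\le4L\alpha r^2+Cw\varpi(r)\le C_1\Phi+C_1Ae^{\lambda T}\varpi(\eps)w^2,$$
where $C_1$ does not depend on $\lambda$. Choose $\lambda:=C_1$, and then $\eta/\varpi(\eps)$ larger than $C_1Ae^{\lambda T}$. This contradicts \eqref{eq:star}. Finally, $\Phi\le C\varpi(\eps)$ in $(H_0)$.

\smallskip\noindent$\mathrm{(iv)}$ \emph{Under $\mathrm{(S)}$.} Take
$$\Phi:=Ae^{\lambda(T-s)}\Big(\bar m+\frac{|\zeta|^2}{\bar m}\Big),\qquad\bar m:=m\vee\eps_0,$$
with $A\ge1$. Property \eqref{eq:Phi} is the inequality $2|\zeta|\le\bar m+|\zeta|^2/\bar m$. Here $\alpha=2Ae^{\lambda(T-s)}/\bar m$ and $z=\alpha(\xi-\xi')$. We require $\eps K\le\eps_0$, so that the distances in \eqref{eq:dist} are at most $C\bar m$. By uniform continuity, the left side of \eqref{eq:term} is at most $\eta/2+A\bar m$, for some $A$ depending only on $\eta$. This fixes $A$.

For fixed $A,\lambda,\eps_0$, the quantities $\alpha,z,X,Y$ are bounded independently of $\eps$. By Assumption \ref{ass:F} and \eqref{eq:dist}, we may replace $\oF$ by $F(s,\x,\cdot)$, $\uF$ by $F(s,\x',\cdot)$ and $z$ by $\alpha(\x_a-\x'_a)$, at a cost that is $o(1)$ as $\eps\to0$. Condition (S) then gives
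$$\oF(s,y,z,X)-\uF(s,y,z,Y)\le\omega_K(C\alpha\bar m^2+C\bar m)+o(1)\le\tfrac12\eta+C_\eta\Phi+o(1),$$
where $C_\eta$ does not depend on $\lambda$ or $\eps_0$. Choose $\lambda:=C_\eta$, and then $\eps_0$ with $2Ae^{\lambda T}\eps_0\le\eta$. For small $\eps$, \eqref{eq:star} is impossible, and $\Phi\le\eta$ in $(H_0)$.

\smallskip\noindent$\mathrm{(v)}$ \emph{Under $\mathrm{(E)}$.} Let $\phi_R(\zeta):=-\log(1-|\zeta|^2/R^2)$ for $|\zeta|<R$, and $\phi_R:=\infty$ elsewhere. A direct computation gives
\begin{equation}\label{eq:log}
|D^2\phi_R|\le16R^{-2}+2|D\phi_R|^2.
\end{equation}
Take $\Phi:=A\phi_R(\zeta)$ if $m<R$, and $\Phi:=\infty$ otherwise. We require $\eps K\le R$, so that the distances in \eqref{eq:dist} are at most $CR$ when $\Phi$ is finite. Then \eqref{eq:term} holds for small $R$. By \eqref{eq:log}, we may take $\alpha:=16A/R^2+2|z|^2/A$.

For a unit vector $e$ and $\tau\in\R$, we have $X[(1+\tau)e]-Y[e]\le3\alpha\tau^2$, and hence $2\tau X[e]\le(Y-X)[e]+6\alpha\tau^2$. Optimizing in $\tau$ gives the inequality of Ishii and Lions,
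\begin{equation}\label{eq:IL}
|X|^2\le6\alpha\Tr(Y-X).
\end{equation}
Write $\omega:=\omega_K(R)$ and $\kappa:=\kappa_K(R)+\iota\theta$. By \eqref{eq:E1}, $\uF(s,y,z,Y)\ge\uF(s,y,z,X)+\lambda_K\Tr(Y-X)$. By \eqref{eq:E2}, both $\oF(s,y,z,X)$ and $\uF(s,y,z,X)$ are within $C(\omega(1+|z|)+\kappa|X|)$ of $F(s,\x,y,z,X)$. So \eqref{eq:star}, \eqref{eq:IL} and Young's inequality yield
\begin{align*}
\eta&\le C_K\big(\theta+\omega(1+|z|)+\kappa|X|\big)-\lambda_K\Tr(Y-X)-c_K\theta|z|^2\\
&\le C'_K\big(\theta+\omega+\omega^2/\theta+\alpha\kappa^2\big)-\tfrac12c_K\theta|z|^2.
\end{align*}
The choice $A:=4C'_K\kappa^2/(c_K\theta)$ cancels the terms in $|z|^2$, and leaves
$$\eta\le C''_K\Big(\theta+\omega+\frac{\omega^2}\theta+\frac{\kappa^4}{\theta R^2}\Big).$$
In case (a), this is false if we choose first $\theta$ and then $R$ small enough. In case (b), take $\theta:=cR^{2/3}$. As $R\to0$, the bracket tends to $c^3$, so the inequality is false if first $c$ and then $R$ are small enough. With $A$ and $R$ now fixed, $\Phi\le\eta$ in $(H_0)$ for small $\eps$.
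\end{proof}

We now turn to the time variable.

\begin{Lemma}\label{lem:time}
Under the assumptions of Theorem \ref{thm:main}, for every grid $\pi$, $t\le t'\in\pi$ and $\|\x\|\le K$,
$$|v^\pi(t,\x)-v^\pi(t',\x_{t\wedge})|\le C_K\varpi_*\big(\sqrt{t'-t}+\ell(|\pi|)\big).$$
\end{Lemma}

\begin{proof}
Let $p:=(t,\x)$, $y:=v^\pi(t',\x_{t\wedge})$ and $\eps:=\sqrt{t'-t}+\ell(|\pi|)$. Since $v^\pi(t',\cdot)=v^\pi(t',\Pi\,\cdot)$, Proposition \ref{prop:key} gives, for every extension $(t',\x')$ of $p$,
$$v^\pi(t',\x')-y\le C\varpi_*(\eps)\big(1+\dd_p/\eps\big)\la\x'\ra_{t'}^2\le C\varpi_*(\eps)\big(\dd_p^2/\eps^2+\la\x'\ra_{t'}^4\big).$$
Consider the regular functional
$$\vp(s,\x'):=y+C_1\varpi_*(\eps)\Big(\eps^{-2}G_\eps(\dd_p,\x'_s-\x_t)+\big(1+C_2\eps^{-2}(t'-s)\big)\Lambda_4\Big).$$
For $C_1$ large, $\vp\ge v^\pi$ at time $t'$. By \eqref{eq:G} and \eqref{eq:Lyap},
$$\partial_t\vp+F^\pi(\cdot,\vp,\nabla\vp,\nabla^2\vp)\le C\la\x'\ra_s+C_1\varpi_*(\eps)\eps^{-2}\big(C\la\x'\ra_s^2-C_2\Lambda_4\big).$$
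This is non-positive for $C_2$ large, because $\varpi_*(\eps)\eps^{-2}$ is bounded away from zero. Lemma \ref{lem:max}(ii) gives $v^\pi(p)\le\vp(p)\le y+C_K\varpi_*(\eps)$. The lower bound is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\mathrm{(i)}$ Let $\x=\x_{t\wedge}$ with $\|\x\|\le K$, let $\pi\subset\tilde\pi$ be two grids, and let $t\le t'\in\pi$. By Proposition \ref{prop:key} and Lemma \ref{lem:time},
\begin{equation}\label{eq:cauchy}
|v^\pi(t,\x)-v^{\tilde\pi}(t,\x)|\le C_K\varpi_*\big(\rho_{t'}(\Pi\x,\tilde\Pi\x)+\sqrt{t'-t}+\ell(|\pi|)\big).
\end{equation}
Given an admissible sequence, we can fix $t'\in\bigcup_n\pi^n$ as close to $t$ as we wish, and then $\rho_{t'}(\Pi^n\x,\x)\to0$. Hence $(v^{\pi^n}(t,\x))$ is a Cauchy sequence. If $(\pi'^n)$ is another admissible sequence, \eqref{eq:cauchy} shows that both have the same limit as $(\pi^n\cup\pi'^n)$. We call this limit $\vr(t,\x)$.

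\smallskip\noindent$\mathrm{(ii)}$--$\mathrm{(iii)}$ Choose an admissible sequence whose grids contain $\pi$, $t$ and $t'$. Pass to the limit in Proposition \ref{prop:key}, in Lemma \ref{lem:time}, and in \eqref{eq:cauchy} with $\tilde\pi=\pi^n$. We also obtain $|\vr|\le\Lambda_1$ and, for $b\in\pi$,
\begin{equation}\label{eq:unif}
|v^\pi(b,\x)-\vr(b,\Pi\x)|\le4\varpi_*(\ell(|\pi|))\la\x\ra_b^2.
\end{equation}

\noindent$\mathrm{(iv)}$ Let $u$ be a subsolution for $(F,g)$, and let $t\in\pi^n$ for all $n$. Apply Proposition \ref{prop:key} to $u$ at $(t,\x)$ and to $v^{\pi^n}$ at $(t,\Pi^n\x)$. In the limit, $u(t,\x)\le\vr(t,\x)$. Supersolutions are treated in the same way.

We need this comparison on subintervals as well. Let $t<b\le T$, and let $\mathrm w$ be a supersolution for $(F,\vr(b,\cdot))$ on the extensions of $(t,\x)$ up to time $b$. Take grids $\pi^n$ that contain $t$ and $b$. By \eqref{eq:unif} and \eqref{eq:Lyap}, the functional $v^{\pi^n}-C\varpi_*(\ell(|\pi^n|))\Lambda_2$ is a subsolution on $[0,b]$ for $(F^{\pi^n},\vr(b,\Pi^n\cdot))$. By (ii), $\vr(b,\cdot)$ is a terminal datum that satisfies Assumption \ref{ass:F}. Proposition \ref{prop:key}, applied on $[0,b]$ under (S) or (E), gives in the limit
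\begin{equation}\label{eq:flow}
\vr(t,\x)\le\mathrm w(t,\x).
\end{equation}

We now show that $\vr$ is a Crandall--Lions subsolution; the supersolution property is symmetric. By (ii), $\vr$ is continuous along extensions. Let $\vp\in\Cb$ touch $\vr$ from above at $p=(t,\x)$, with $t<T$, and suppose that $\partial_t\vp+F(\cdot,\vp,\nabla\vp,\nabla^2\vp)=-3c<0$ at $p$. Let $b:=t+h$ and $w:=\la\x\ra_t$, and consider the tube of radius $\delta w$ issued from $p$. For small $h$, the above expression is at most $-2c$ on this tube, and $\vp\ge\vr$ there. Set
$$\tilde\vp:=\vp-c(b-s)+B,$$
where $B$ is the barrier \eqref{eq:B} centred at $\x_t$. For small $h$, $\tilde\vp$ is a classical supersolution on the tube. We choose $M$, independently of $h$, so that $\tilde\vp>\Lambda_1$ at the points of the tube where $|\x'_s-\x_t|=\delta w$.

Define $\mathrm w:=\tilde\vp\wedge\Lambda_1$ where $\dd_p<\delta w$, and $\mathrm w:=\Lambda_1$ elsewhere. This functional is continuous along extensions, and $\mathrm w(b,\cdot)\ge\vr(b,\cdot)$. Each of its subjets is a subjet of $\Lambda_1$ or of $\tilde\vp$, so it is a supersolution by Lemma \ref{lem:consist}(i). Then \eqref{eq:flow} and \eqref{eq:B} give $\vr(p)\le\vr(p)-ch+2dMwh^2$, which is false for small $h$.

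The last assertion of (iv) follows from Lemma \ref{lem:consist}(i).
\end{proof}

\section{Optimality of the rate and of the exponent $1/2$}\label{sec:opt}

In this section we work in Case I, and $W$ denotes a Brownian motion.

\subsection{The rate of convergence}

The modulus $\ell$ is that of L\'evy, and it is known to govern the uniform approximation of diffusion paths \cite{MG}. The next result shows that it is also attained by the values $v^\pi$, for one terminal datum and along all dyadic grids.

\begin{Proposition}\label{prop:rate}
Let $T=d=1$, $F=\gamma/2$, and let $\pi^n$ be the uniform grid of mesh $2^{-n}$. For every modulus $\varpi$ there are $c>0$ and a bounded $g$, with $|g(\x)-g(\x')|\le2\varpi(\|\x-\x'\|)$, such that
$$v^{\pi^n}(0,0)-\vr(0,0)\ge c\,\varpi\big(\ell(2^{-n})\big)\quad\mbox{for all }n\ge1.$$
\end{Proposition}

\begin{proof}
Let $\eps_k:=\frac12\sqrt{k2^{-k}}$ and $g_0(\x):=\sup_{k\ge1}(\eps_k-\|\x-\Pi^k\x\|)_+$. Then $g_0$ is $2$-Lipschitz, and we take $g:=\varpi\circ g_0$. We have $v^{\pi^n}(0,0)=\E[g(\Pi^nW)]$ and $\vr(0,0)=\E[g(W)]$.

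The path $\Pi^n\x-\Pi^k\Pi^n\x$ equals $\Pi^n(\x-\Pi^k\x)$ for $k\le n$, and vanishes for $k\ge n$. Hence $g_0(\Pi^n\x)\ge g_0(\x)\vee\eps_n$, and
$$v^{\pi^n}(0,0)-\vr(0,0)\ge\varpi(\eps_n)\,\P[g_0(W)=0].$$
In L\'evy's construction, the values of $W-\Pi^kW$ at the midpoints of $\pi^k$ are $2^{-k/2-1}N_{k,j}$, $j\le2^k$, where all the $N_{k,j}$ are independent standard Gaussian variables. Therefore
$$\P[g_0(W)=0]\ge\prod_{k\ge1}\big(1-(1-p_k)^{2^k}\big),\qquad p_k:=\P\big[|N_{1,1}|\ge\sqrt k\big]\ge ck^{-1/2}e^{-k/2}.$$
The product is positive because $2e^{-1/2}>1$.
\end{proof}

\subsection{Failure of convergence below the exponent $1/2$}

As in Tsirelson's example \cite{Tsi}, we pass information along time windows that accumulate at $0$. Here the volatility on each window reads the realized variance of the previous one.

\begin{Proposition}\label{prop:counter}
Let $T=d=1$ and $\beta\in(0,1/2)$. There are a continuous non-anticipative $\sigma:\Theta\to[1,\sqrt2]$ with $|\sigma(t,\x)-\sigma(t,\x')|\le C\|\x-\x'\|_t^\beta$, a Lipschitz map $g:\Omega\to[0,1]$, and an admissible sequence $(\pi^n)$ such that, for $F=\frac12\sigma^2\gamma$,
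$$\liminf_nv^{\pi^n}(0,0)\le\tfrac14,\qquad\limsup_nv^{\pi^n}(0,0)\ge\tfrac34.$$
\end{Proposition}

\begin{proof}
Fix an integer $m\ge1$ with $(2m+1)\beta\le m$. Let $I_k:=[2^{-k-1},2^{-k}]$, $\eps_k:=2^{-mk}$ and $h_k:=2^{-(2m+2)k}$. For $k\ge1$, let $Q_k(\x)$ be the sum of the squared increments of $\x$ over the uniform grid of mesh $h_k$ in $I_k$, divided by $|I_k|$. Let $\chi$ be equal to $1$ on $(-\infty,\frac16]$, to $0$ on $[\frac13,\infty)$, and affine in between. Let $\phi_k$ be the tent function of height one on $I_k$. Set $\sigma(0,\cdot):=1$ and
$$\theta_k:=\chi\Big(\frac{Q_k-1}{\eps_k}\Big),\qquad\sigma^2(t,\x):=1+\eps_k\phi_k(t)\theta_{k+1}(\x)~\mbox{ for }t\in I_k,\ k\ge0,\qquad g:=\theta_{14}.$$

The seminorm $\sqrt{Q_k}$ is $2h_k^{-1/2}$-Lipschitz, and $\theta_k=0$ where $Q_k\ge2$. So $\theta_k$ has Lipschitz constant at most $C\eps_k^{-1}h_k^{-1/2}=C2^{(2m+1)k}$. As it takes values in $[0,1]$, the $\beta$-H\"older constant of $\eps_k\theta_{k+1}$ is at most $C2^{((2m+1)\beta-m)k}\le C$. Thus $\sigma$ has the stated properties.

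Let $\pi^n$ be the uniform grid of mesh $h_n$, and let $n\ge14$. Then $v^{\pi^n}(0,0)=\E[g(\Pi^nX)]$, where $X_0=0$ and $dX_t=\sigma(t,P^{\pi^n}(t,X))dW_t$. Write $S_k:=\theta_k(\Pi^nX)$.

Linear interpolation reduces the realized variance read on $I_{n+1}$: we have $\E[Q_{n+1}(\Pi^nX)]\le2h_{n+1}/h_n\le\frac18$. By Markov's inequality, $S_{n+1}=1$ with probability at least $\frac78$.

For $k\le n$, we have $Q_k(\Pi^nX)=Q_k(X)$. Given the past at time $2^{-k-1}$, the increments of $X$ on $I_k$ are independent and Gaussian. The conditional mean of $Q_k(X)$ is $1+\eps_kS_{k+1}/2$, and its conditional variance is at most $8h_k/|I_k|$. By Chebyshev's inequality, $Q_k(X)$ is within $\eps_k/6$ of this mean, except with probability at most $576\cdot2^{-k}$. When it is, $S_{k+1}\in\{0,1\}$ implies $S_k=1-S_{k+1}$.

Since $\sum_{k\ge14}576\cdot2^{-k}<\frac18$, with probability at least $\frac34$ the variable $S_{14}$ equals $1$ if $n$ is odd and $0$ if $n$ is even.
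\end{proof}

The laws of these processes $X$ are tight, and their limit points solve $dX_t=\sigma(t,X)dW_t$. This equation therefore has at least two weak solutions starting from $0$.

\subsection{The critical exponent for Bellman equations}

Let $A$ be a compact metric space. Let $\mu,\sigma,f$ be bounded, continuous and non-anticipative on $\Theta\times A$, and let $g$ be bounded. We assume that $\mu,f,g$ are uniformly continuous in $\x$, uniformly in $(t,a)$, and we consider
$$F=\sup_{a\in A}\Big\{\tfrac12\Tr[\sigma\sigma^\top(t,\x,a)\gamma]+\mu(t,\x,a)\cdot z+f(t,\x,a)\Big\}.$$

\begin{Proposition}\label{prop:critical}
Assume that $\sigma\sigma^\top$ is uniformly elliptic and that $|\sigma(t,\x,a)-\sigma(t,\x',a)|\le L\|\x-\x'\|_t^{1/2}$. Then $v^\pi$ converges pointwise as $|\pi|\to0$. In particular, the approximate viscosity solution exists and does not depend on the grids.
\end{Proposition}

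\begin{proof}
We use the generalized coupling of \cite{KS} with a singular restoring drift. At the critical exponent this drift stays bounded in $L^2$ but need not tend to zero. We show that its effect vanishes because it tends to zero weakly.

\smallskip\noindent$\mathrm{(i)}$ For a probability measure $q$ on $A$, define $\mu(\cdot,q)$ and $f(\cdot,q)$ by integration, and set $\sigma(\cdot,q):=(\int\sigma\sigma^\top dq)^{1/2}$. By uniform ellipticity, $\sigma(\cdot,q)$ is still $\frac12$-H\"older and has a bounded inverse. Fix $(t,\x)$. A control consists of a filtered probability space, a Brownian motion $W$, a progressive process $q$, and a process $X$ with $X=\x$ on $[0,t]$ and
$$dX_s=\mu(s,X,q_s)ds+\sigma(s,X,q_s)dW_s.$$
Its reward is $\xi:=g(X)+\int_t^Tf(s,X,q_s)ds$. Let $\mathcal V$ be the supremum of $\E[\xi]$ over all controls.

By classical dynamic programming on each interval of $\pi$ \cite{FS}, $v^\pi(t,\x)$ is the value of the same problem with $P^\pi(s,X)$ in the coefficients and $g^\pi$ in place of $g$. Take nearly optimal controls for these frozen problems, with $|\pi|\to0$. The laws of $(X,q_s(da)ds)$ are tight. Since $\sup_s\|P^\pi(s,X)-X\|_s\to0$ in probability, their limit points solve the controlled martingale problem with the original coefficients, and the rewards converge; this is the usual compactness argument for relaxed controls \cite{ENJ}. Hence $\limsup v^\pi(t,\x)\le\mathcal V$.

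\smallskip\noindent$\mathrm{(ii)}$ Conversely, fix a control, a large $N$ and a small $R$. Let $Y=\x$ on $[0,t]$ and
$$dY_s=\mu(s,P^\pi(s,Y),q_s)ds+\sigma(s,P^\pi(s,Y),q_s)dW_s+b_sds,\qquad b_s:=A_0R\,D\phi_R(\zeta_s)\mathbf 1_{s<\tau}.$$
Here $\zeta:=X-Y$, $\phi_R$ is as in \eqref{eq:log}, and $A_0$ is a constant. The time $\tau$ is the first $s\ge t$ at which $\int_t^s|b_r|^2dr=N$, or the oscillation of $X$ over some subinterval of $[0,s]$ of length at most $|\pi|$ reaches $R$; we cap it at $T$. This equation can be solved interval by interval, as long as $|\zeta|<R$ or $\tau$ has been reached.

Write $\Delta\mu$ and $\Delta\sigma$ for the differences between the coefficients of $X$ and of $Y$. Before $\tau$ we have $\|P^\pi(s,Y)-X\|_s\le2R$, so $|\Delta\sigma|^2\le CR$. By It\^o's formula and \eqref{eq:log}, the drift of $\phi_R(\zeta)$ before $\tau$ is at most
\begin{equation}\label{eq:drift}
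C|D\phi_R|-A_0R|D\phi_R|^2+CR\big(R^{-2}+|D\phi_R|^2\big)\le\frac CR-\frac{|b|^2}{2A_0R},
\end{equation}
once $A_0$ is fixed large enough. In particular, $|\zeta|$ does not reach $R$ on $[t,\tau]$, and $Y$ is well defined.

Let $\vartheta_s:=\sigma(s,P^\pi(s,Y),q_s)^{-1}b_s$, let $Z$ be the stochastic exponential of $-\int_t^\cdot\vartheta\cdot dW$, and let $\Q:=Z_T\P$. Then $\E[Z_T^2]\le e^{CN}$. Under $\Q$, the pair $(Y,q)$ is a control for the frozen problem. The change of measure adds at most $C\sqrt R\,|b||D\phi_R|$ to the drift in \eqref{eq:drift}, which is absorbed for small $R$. Hence $\E^\Q\int_t^T|b_s|^2ds\le C$, with $C$ independent of $N$, $R$ and $\pi$. The oscillation threshold is reached with a probability that tends to zero with $|\pi|$, under $\P$ and therefore under $\Q$. It follows that $\limsup_{|\pi|\to0}\Q[\tau<T]\le C/N$. If $\omega$ is a modulus for $f$ and $g$, we get
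\begin{equation}\label{eq:lower}
v^\pi(t,\x)\ge\E^\Q[\xi]-C\omega(2R)-C\,\Q[\tau<T].
\end{equation}

\noindent$\mathrm{(iii)}$ Fix $N$. We show that $\E^\Q[\xi]\to\E[\xi]$ as $R\to0$, uniformly in $\pi$. Let $H\in L^2(ds\otimes d\P)$ be the integrand of $W$ in the Kunita--Watanabe decomposition of the bounded variable $\xi$. It does not depend on $R$ or $\pi$. With $\tilde H_s:=\sigma(s,X,q_s)^{-1}H_s$,
$$\E[\xi]-\E^\Q[\xi]=\E\Big[Z_T\int_t^TH_s\cdot\vartheta_s\,ds\Big]=\E\Big[Z_T\int_t^T\tilde H_s\cdot b_s\,ds\Big]+O(\sqrt R).$$
The last expectation is a linear form in $\tilde H\in L^2(ds\otimes d\P)$, of norm at most $\sqrt Ne^{CN}$. It is therefore enough to treat a bounded simple process $\tilde H$. For such a process the expectation tends to zero, because for each $s$
$$\int_t^sb_r\,dr=\int_t^{s\wedge\tau}\Delta\mu\,dr+\int_t^{s\wedge\tau}\Delta\sigma\,dW_r-\zeta_{s\wedge\tau}\longrightarrow0\quad\mbox{in }L^2(\P),\mbox{ uniformly in }\pi.$$

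We now let $|\pi|\to0$, then $R\to0$, and then $N\to\infty$ in \eqref{eq:lower}. This gives $\liminf v^\pi(t,\x)\ge\E[\xi]$ for every control. Hence $v^\pi(t,\x)\to\mathcal V$.
\end{proof}

When $A$ is a single point and $f=0$, $v^\pi$ is linear in $g$. Applying the proof to $g$ and to $-g$ shows that $\E[g(X)]=\lim v^\pi(t,\x)$ for every weak solution $X$. For bounded coefficients, the uniqueness theorem of \cite{KS} thus extends to the exponent $1/2$. By Proposition \ref{prop:counter}, it extends no further.

\begin{Remark}\label{rem:open}{\rm
For uniformly parabolic Bellman equations, Propositions \ref{prop:counter} and \ref{prop:critical} give a complete answer on the H\"older scale: convergence holds for all such equations of exponent $\beta$ if and only if $\beta\ge1/2$. Three questions remain open.

$\mathrm{(i)}$ We do not know whether $v^\pi$ converges at $\beta=1/2$ for Isaacs equations. Theorem \ref{thm:main} covers the moduli that are $o(r^{1/2})$.

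$\mathrm{(ii)}$ At $\beta=1/2$ we prove convergence for Bellman equations, but not a comparison principle.

$\mathrm{(iii)}$ We do not know whether \eqref{eq:E3} can be dropped when $1/2<\beta\le2/3$.}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BS} M.~Beiglb\"ock and P.~Siorpaes. Pathwise versions of the Burkholder--Davis--Gundy inequality. \emph{Bernoulli}, 21, 2015.

\bibitem{BP} J.~M. Borwein and D.~Preiss. A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions. \emph{Trans. Amer. Math. Soc.}, 303, 1987.

\bibitem{BLT} B.~Bouchard, G.~Loeper and X.~Tan. Approximate viscosity solutions of path-dependent PDEs and Dupire's vertical differentiability. \emph{Ann. Appl. Probab.}, 33, 2023. Statements are numbered as in arXiv:2107.01956.

\bibitem{CF} R.~Cont and D.-A. Fourni\'e. Functional It\^o calculus and stochastic integral representation of martingales. \emph{Ann. Probab.}, 41, 2013.

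\bibitem{CGRR} A.~Cosso, F.~Gozzi, M.~Rosestolato and F.~Russo. Path-dependent Hamilton--Jacobi--Bellman equation: uniqueness of Crandall--Lions viscosity solutions. arXiv:2107.05959.

\bibitem{CR} A.~Cosso and F.~Russo. Crandall--Lions viscosity solutions for path-dependent PDEs: the case of heat equation. arXiv:1911.13095.

\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27, 1992.

\bibitem{Dupire} B.~Dupire. Functional It\^o calculus. \emph{Portfolio Research Paper}, 04, 2009.

\bibitem{EKTZ} I.~Ekren, C.~Keller, N.~Touzi and J.~Zhang. On viscosity solutions of path dependent PDEs. \emph{Ann. Probab.}, 42, 2014.

\bibitem{ETZ} I.~Ekren, N.~Touzi and J.~Zhang. Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Parts I and II. \emph{Ann. Probab.}, 44, 2016.

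\bibitem{EZ} I.~Ekren and J.~Zhang. Pseudo-Markovian viscosity solutions of fully nonlinear degenerate PPDEs. \emph{Probab. Uncertain. Quant. Risk}, 1, 2016.

\bibitem{ENJ} N.~El Karoui, D.~H\`u\`u Nguyen and M.~Jeanblanc-Picqu\'e. Compactification methods in the control of degenerate diffusions: existence of an optimal control. \emph{Stochastics}, 20, 1987.

\bibitem{FS} W.~H. Fleming and H.~M. Soner. \emph{Controlled Markov Processes and Viscosity Solutions}. Springer, second edition, 2006.

\bibitem{IL} H.~Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations}, 83, 1990.

\bibitem{KS} A.~Kulik and M.~Scheutzow. Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach. \emph{Ann. Probab.}, 48, 2020. arXiv:1808.06050.

\bibitem{MG} T.~M\"uller-Gronbach. The optimal uniform approximation of systems of stochastic differential equations. \emph{Ann. Appl. Probab.}, 12, 2002.

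\bibitem{Peng} S.~Peng. Note on viscosity solution of path-dependent PDE and $G$-martingales. arXiv:1106.1144.

\bibitem{RTZ} Z.~Ren, N.~Touzi and J.~Zhang. Comparison of viscosity solutions of fully nonlinear degenerate parabolic path-dependent PDEs. \emph{SIAM J. Math. Anal.}, 49, 2017.

\bibitem{TZ} S.~Tang and J.~Zhou. Viscosity solutions of second order path-dependent partial differential equations and applications. arXiv:2405.06309.

\bibitem{Tsi} B.~S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.}, 20, 1975.

\bibitem{Zhou} J.~Zhou. Viscosity solutions to second order path-dependent Hamilton--Jacobi--Bellman equations and applications. \emph{Ann. Appl. Probab.}, 33:5564--5612, 2023.

\end{thebibliography}

\end{document}
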